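\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\modc}{mod}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sY}{\mathsf{Y}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
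\setlist[enumerate]{label=(\alph*)}

\begin{document}
\title[Quivers of type $I_2(2n)$ via the mesh recurrence]{Categorifying quivers of type $I_2(2n)$:\\ a proof via the mesh recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, uniform proof of the theorem of Duffield and Tumarkin that the Auslander--Reiten quiver of a bipartite Dynkin quiver projects onto multiples of the roots of $I_2(2n)$. The same three-term recurrence yields their categorification of mutations and their results on $c$- and $g$-vectors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

In \cite{DT1,DT2}, Duffield and Tumarkin categorified the mutations of non-integer quivers of finite type by unfolding them to ordinary Dynkin quivers. The paper \cite{DT2} treats the even dihedral types, where a bipartite quiver $Q$ of type $A_{2n-1}$, $D_{n+1}$, $E_6$, $E_7$ or $E_8$ with Coxeter number $2n$ folds onto a quiver of type $I_2(2n)$. Its first main theorem, on which the others rest, describes the image of the Auslander--Reiten quiver of $Q$ under the resulting projection to the plane.

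In this paper, we prove that theorem from a single observation. The classes of the indecomposable objects satisfy a three-term recurrence from one column of the Auslander--Reiten quiver to the next, and the vertex weights of the folding form an eigenvector of the adjacency matrix. Such an eigenvector turns a geometric progression into a solution of the recurrence. It then remains to compare initial values, and these are the simple modules.

The main result is Theorem~\ref{thm:proj}, which is \cite[Theorem 3.5]{DT2}: the object in row $i$ and column $k$ projects to $\kappa_i\exp(k\pi\mathrm{i}/2n)$, where $\kappa_i$ is the weight of $i$. The proof treats all types and both the module and derived categories together. It needs no Chebyshev product formulas, no projective presentations of general modules and no plane geometry.

We then derive the three other main theorems of \cite{DT2}. Theorem~\ref{thm:gen} determines the minimal sets of generators for the semiring action. Here one ring of matrices replaces the rings defined type by type in \cite{DT2}, and we include a construction of the functors by which it acts. Theorem~\ref{thm:tilt} is the categorification of mutations. A closed formula for the extension spaces in the cluster category replaces the case analysis in its original proof. Theorem~\ref{thm:trop} is the compatibility of $C$- and $G$-matrices with folding and rescaling. We obtain the folded and unfolded matrices by evaluating one polynomial matrix, without appeal to the sign-coherence theorem. No result of \cite{DT1,DT2} is used in any proof. Remark~\ref{rem:scope} records two points on which we have had to fix the meaning of their definitions.

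The ingredients have a long history. The projection is the one onto the Coxeter plane \cite{St}, as is noted in \cite{DT2}. Its link with eigenvectors of the adjacency matrix is classical \cite{AC,Ko}, and the values of Chebyshev polynomials on Dynkin adjacency matrices are studied in \cite{ES}. The period $2n+2$, and the device of computing compatibility by moving one object to an initial position, come from \cite{FZ,BMRRT}. Closest to \cite{DT2} is the approach through fusion categories: Heng \cite{He} and Elias and Heng \cite{EH} obtain the dihedral roots from iterated reflection functors and quantum numbers, and Qiu and Zhang \cite{QZ} recover the folded exchange graphs. Akagi and Chen \cite{AkC} compute the real $C$- and $G$-matrices of rank two directly by Chebyshev polynomials, and Lemma~\ref{lem:poly} is such a computation with a matrix as the argument. The natural transformations in Proposition~\ref{prop:functor} are modelled on Ocneanu's connections \cite{EK}, with genericity in place of unitarity. Our contribution is the short route through these ideas.

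\medskip

Section~\ref{sec:prelim} fixes notation and lists the standard facts that we quote. The main theorem is proved in Section~\ref{sec:proj}. Sections~\ref{sec:action}, \ref{sec:tilt} and~\ref{sec:trop} deal in turn with the semiring action, tilting objects, and $c$- and $g$-vectors. Appendix~\ref{sec:ex} contains an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}

Let $K$ be an algebraically closed field and $Q$ a bipartite Dynkin quiver. The \emph{colour} $F(i)$ of a vertex is $0$ for a source and $1$ for a sink. We write $i\sim j$ for adjacent vertices, $A$ for the symmetric adjacency matrix, and $S(i)$, $P(i)$, $I(i)$ for the simple, projective and injective representations at $i$. Let $\D$ be the bounded derived category of $\modc KQ$, with shift $\Sigma$. We identify its Grothendieck group with $\Z^{Q_0}$, so that $[S(i)]=e_i$. We quote the following facts.

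\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \cite{Ha} The translation $\tau$ is a triangle autoequivalence of $\D$ with $\tau P(i)\cong\Sigma^{-1}I(i)$. On non-projective indecomposable modules it agrees with the translation of $\modc KQ$. Each indecomposable of $\D$ is a shift of a module, and is isomorphic to $\tau^mI(i)$ for a unique pair $(m,i)$.
\item\label{F2} \cite{BGP,BB} The Coxeter functor, a composite of reflection functors at all vertices, sends each non-projective indecomposable module $M$ to $\tau M$.
\item\label{F3} \cite[\S1]{BMRRT} In the cluster category $\C=\D/\tau^{-1}\Sigma$, the indecomposables are the orbits of those of $\D$, we have $\tau\cong\Sigma$, and $\dim\Ext^1_\C(X,Y)$ is symmetric in $X$ and $Y$. Moreover, $\Ext^1_\C(\Sigma P(i),\Sigma P(j))=0$, and $\Ext^1_\C(\Sigma P(i),M)\cong M_i$ for every module $M$.
\end{enumerate}
Only \ref{F1} is needed for the main theorem.

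\subsection{Foldings and roots}

Put $h=2n\geq4$, $\zeta=\exp(\pi\mathrm{i}/h)$ and $c=\zeta+\zeta^{-1}$. The diagrams with Coxeter number $h$ are listed below. Each is oriented so that $0$ is a source.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
Type & Path & Further vertices\\ \hline
$A_{2n-1}$ & $0,1,\ldots,2n-2$ & \\
$D_{n+1}$ ($n\geq3$) & $0,1,\ldots,n-2$ & $(n-1)^{\pm}$, joined to $n-2$\\
$E_6$ ($h=12$) & $0,1,2,1^-,0^-$ & $v$, joined to $2$\\
$E_7$ ($h=18$) & $0,1,2,3,\tilde2,v$ & $\tilde1$, joined to $3$\\
$E_8$ ($h=30$) & $0,1,2,3,4,\phi_1,\phi_0$ & $v$, joined to $4$
\end{tabular}
\end{center}
The \emph{weighted folding} onto the quiver $[0]\xrightarrow{c}[1]$ of type $I_2(2n)$ consists of the colouring $F$ and positive weights $\kappa=(\kappa_i)$ such that
\begin{equation}\label{eq:eig}
\sum_{j\sim i}\kappa_j=c\,\kappa_i\qquad\text{for all } i\in Q_0.
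\end{equation}
This is the column-sum axiom (O1) of \cite[\S2.3]{DT2}. It says that $\kappa$ is the Perron--Frobenius eigenvector of $A$, which is unique up to the scale $\lambda=\kappa_0$. In \cite{DT2}, $\lambda=2$ in type $D$ and $\lambda=1$ otherwise.

Let $\varsigma_k=\lambda$ for even $k$ and $\varsigma_k=c\lambda$ for odd $k$. The \emph{roots} of $I_2(2n)$ are the complex numbers
\[
\gamma_k=\varsigma_k\zeta^k\qquad(k\in\Z).
\]
A root is \emph{short} for even $k$, \emph{long} for odd $k$, and \emph{positive} for $0\leq k\leq h-1$. The simple roots are $\gamma_0$ and $\gamma_{h-1}=-\varsigma_1\zeta^{-1}$. The \emph{rescaled roots} are the numbers $\lambda\zeta^k$. We put $\varepsilon_i=\kappa_i/\varsigma_{F(i)}$, and note that $\varepsilon_0=\varepsilon_1=1$.

\subsection{Chebyshev polynomials and semirings}\label{sec:semiring}

Define $u_k\in\Z[x]$ for $k\in\Z$ by $u_{-1}=0$, $u_0=1$ and $u_{k+1}+u_{k-1}=xu_k$. The polynomial $u_k$ is even or odd according to the parity of $k$, and
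\[
u_k(c)=\frac{\sin((k+1)\pi/h)}{\sin(\pi/h)}.
\]

Let $G=\langle g\rangle$ be the following group of symmetries of $Q$, regarded as permutation matrices. In type $D_4$, $g$ is a rotation of order three. In types $E_7$ and $E_8$, $g=1$. In the other types, $g$ is the non-trivial symmetry. Put
\[
R=\Z[A^2,g].
\]
This is a commutative ring of matrices which preserve colours and commute with $A$. We have $\kappa^Tr=\sigma(r)\kappa^T$ for the ring homomorphism $\sigma\colon R\to\mathbb{R}$ with $\sigma(A^2)=c^2$ and $\sigma(g)=1$. Throughout, $R_+\subset R$ is \emph{any} semiring of non-negative matrices with $R=R_+-R_+$. A non-zero $r\in R_+$ has $\sigma(r)>0$, and so has no zero column.

The semirings of \cite{DT2} act through semirings of this kind. Indeed, the multiplicity matrices prescribed for their generators in \cite[\S4.1]{DT2} are as follows, with each $u_k$ evaluated at $A$.
\begin{center}
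\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c|c}
$A_{2n-1}$ & $D_4$ & $D_{n+1}$ ($n\geq4$) & $E_6$ & $E_7$ & $E_8$\\ \hline
$u_{2k}$ ($k<n$) & $g$ & $u_{2k},\ gu_{2k}$ ($2k<n$) & $u_2,\ g$ & $u_2,\ u_6-u_2$ & $u_2,\ u_6-u_4$
\end{tabular}
\end{center}
Each list generates the ring $R$, because $A^2=u_2(A)+1$, while $g=u_{2n-2}(A)$ in type $A$ and $A^2=1+g+g^2$ in type $D_4$.

\section{The projection of the module and derived categories}\label{sec:proj}

We label the indecomposables of $\D$ by
\[
X_{2m+F(i)}(i)=\tau^mI(i)\qquad(m\in\Z,\ i\in Q_0).
\]
Thus $X_k(i)$ is defined when $k\equiv F(i)\pmod 2$, and $\tau X_k(i)=X_{k+2}(i)$. We say that $X_k(i)$ lies in \emph{column} $k$ and \emph{row} $i$, and call $\varepsilon_i$ the \emph{weight} of that row.

\begin{defn}
For $y\in\Z^{Q_0}$, put
\[
d_F(y)=\Big(\sum_{F(i)=0}\varepsilon_iy_i,\ \sum_{F(i)=1}\varepsilon_iy_i\Big).
\]
The \emph{projection} $\delta(Y)$ of $Y\in\D$ is the point of the plane with coordinates $d_F([Y])$ in the basis of simple roots. Equivalently, $\delta$ is the additive function with $\delta(S(i))=\kappa_i$ at a source and $\delta(S(i))=-\kappa_i\zeta^{-1}$ at a sink.
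\end{defn}

\begin{thm}[{\cite[Theorem 3.5]{DT2}}]\label{thm:proj}
We have $\delta(X_k(i))=\kappa_i\zeta^k$ for all $k$ and $i$. That is:
\begin{enumerate}
\item if $i$ is a source, then $\delta(\tau^mI(i))$ is $\varepsilon_i$ times the short root $\varsigma_0\exp\frac{m\pi\mathrm{i}}{n}$;
\item if $i$ is a sink, then $\delta(\tau^mI(i))$ is $\varepsilon_i$ times the long root $\varsigma_1\exp\frac{(2m+1)\pi\mathrm{i}}{2n}$.
\end{enumerate}
These formulas hold in $\D$ for all $m$, and in $\modc KQ$ whenever $\tau^mI(i)\neq0$.
\end{thm}

In particular, the objects of row $i$ project to vectors of length $\kappa_i$, and $\tau$ acts as the rotation through $\pi/n$. We also obtain the dihedral form of Gabriel's theorem.

\begin{cor}\label{cor:rows}
\leavevmode
\begin{enumerate}
\item There is a colour-preserving permutation $i\mapsto i^*$ with $X_{k+h}(i)\cong\Sigma^{-1}X_k(i^*)$. The object $X_k(i)$ is a module if and only if $0\leq k\leq h-1$.
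\item A row of weight $1$ projects onto the short roots if it belongs to a source, and onto the long roots if it belongs to a sink. Its modules correspond bijectively to the positive roots of that length.
\end{enumerate}
\end{cor}

The proof rests on the following recurrence. It expresses additivity on the meshes of the Auslander--Reiten quiver, but is quicker to check directly.

\begin{lem}\label{lem:mesh}
The classes $z_k(i)=[X_k(i)]$ satisfy
\begin{equation}\label{eq:mesh}
z_{k+1}(i)+z_{k-1}(i)=\sum_{j\sim i}z_k(j).
\end{equation}
Moreover, $X_0(i)=S(i)$ at a source and $X_{-1}(i)=\Sigma S(i)$ at a sink.
\end{lem}

\begin{proof}
Recall that $\tau^{-1}I(i)=\Sigma P(i)$. At a source, $X_0(i)=I(i)$ is simple and $X_{-2}(i)=\Sigma P(i)$ has class $-e_i-Ae_i$. At a sink, $X_{-1}(i)=\Sigma P(i)$ is a shifted simple and $X_1(i)=I(i)$ has class $e_i+Ae_i$. This gives \eqref{eq:mesh} for $k=-1$ and $k=0$. Applying powers of $\tau$ gives it for all $k$.
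\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
The numbers $\delta(X_k(i))$ satisfy \eqref{eq:mesh} because $\delta$ is additive. So do the numbers $\kappa_i\zeta^k$, since by \eqref{eq:eig}
\[
\kappa_i\zeta^{k+1}+\kappa_i\zeta^{k-1}=c\,\kappa_i\zeta^k=\sum_{j\sim i}\kappa_j\zeta^k .
\]
The two solutions agree for $k=0$ and $k=-1$ by the definition of $\delta$, hence for all $k$. The statement for $\modc KQ$ is a special case, by \ref{F1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rows}]
The projection of a non-zero module has argument in $[0,\pi)$, and that of its negative shift $\Sigma^{-1}$ has argument in $[\pi,2\pi)$. Now $\tau$ sends an indecomposable module either to a module or to some $\Sigma^{-1}I(j)$. Following row $i$ from $I(i)$, the theorem therefore shows that $X_k(i)$ is a module for $0\leq k<h$, and that $X_{h+F(i)}(i)\cong\Sigma^{-1}I(i^*)$ for some $i^*$. Comparing arguments gives $F(i^*)=F(i)$, and $*$ is injective because distinct rows are disjoint. Applying powers of $\tau$ gives the isomorphism in (a). It shows that the columns outside $0,\ldots,h-1$ consist of non-trivial shifts of modules. Part (b) is now read off from the theorem.
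\end{proof}

The recurrence can equally be solved before projecting. This is the form used in the rest of the paper.

\begin{prop}\label{prop:cheb}
The vector $[X_k(i)]$ has source part $u_k(A)e_i$ and sink part $u_{k-1}(A)e_i$. The matrices $u_0(A),\ldots,u_{h-2}(A)$ are non-negative, $u_{h-1}(A)=0$, and $u_{h-2}(A)$ is the permutation matrix of $*$. In particular, $*$ is an involution and a symmetry of $Q$.
\end{prop}

\begin{proof}
The vectors $(u_k+u_{k-1})(A)e_i$ satisfy \eqref{eq:mesh}. They equal $e_i$ for $k=0$ and $-e_i$ for $k=-1$, so they are the classes $[X_k(i)]$. The two terms are supported on the stated colours by parity. For $0\leq k\leq h-2$, the vector $u_k(A)e_i$ is thus part of the dimension vector of the module $X_k(i)$ or $X_{k+1}(i)$, so it is non-negative.

At a sink, $X_{h-1}(i)=S(i^*)$ gives $u_{h-1}(A)e_i=0$ and $u_{h-2}(A)e_i=e_{i^*}$. At a source, $X_h(i)=\Sigma^{-1}S(i^*)$ gives $u_{h-1}(A)e_i=0$ and $u_{h-2}(A)e_i=-u_h(A)e_i=e_{i^*}$. Finally, $u_{h-2}(A)$ is symmetric and commutes with $A$.
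\end{proof}

\section{The semiring action and its generators}\label{sec:action}

\subsection{The action}

For $r\in R_+$, put
\begin{equation}\label{eq:action}
rX_k(i)=\bigoplus_jX_k(j)^{\oplus r_{ji}},
\end{equation}
and extend this additively. Clearly $(r+s)Y\cong rY\oplus sY$ and $(rs)Y\cong r(sY)$, and Theorem~\ref{thm:proj} gives $\delta(rY)=\sigma(r)\delta(Y)$. The action commutes with $\tau$. It also commutes with $\Sigma$, because the matrix of $*$ is a polynomial in $A$. So $R_+$ acts on the isomorphism classes of objects of $\modc KQ$, $\D$ and $\C$.

The theorems below refer only to \eqref{eq:action}. In \cite[\S4.2]{DT2} it is lifted to morphisms by a choice of suitable constants. We show that a generic choice works.

\begin{prop}\label{prop:functor}
For each $r\in R_+$, there is an exact $K$-linear endofunctor $\Phi$ of $\modc KQ$ whose extension to $\D$ satisfies $\Phi Y\cong rY$ for all $Y$. If $r\neq0$, then $\Phi$ is faithful on $\D$, hence injective on $\Hom$ and $\Ext^1$ of modules.
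\end{prop}

\begin{proof}
The matrix $r$ defines an exact endofunctor $\sr$ of finite-dimensional $Q_0$-graded vector spaces by $(\sr V)_i=\bigoplus_jV_j^{\oplus r_{ij}}$. In the same way, $A$ defines a self-adjoint functor $\sA$. A representation of $Q$ or $Q^\op$ is a map $f\colon\sA V\to W$, where $V$ lives on the sources and $W$ on the sinks. Equivalently, it is the adjoint map $f^\flat\colon V\to\sA W$. The reflection functor $\sS$ at all sinks reverses the orientation, and $(\sS f)^\flat$ is the inclusion $\ker f\to\sA V$. By \ref{F2}, and since $\sS$ sends the simple at a source of $Q^\op$ to the corresponding injective of $Q$,
\begin{equation}\label{eq:refl}
X_k(i)\cong\sS^kS(i)\qquad(0\leq k<h).
\end{equation}
Here $S(i)$ is taken in the orientation for which $i$ is a source.

Since $Ar=rA$, the natural transformations $\phi\colon\sA\sr\to\sr\sA$ form a vector space $E$ of tuples of \emph{square} matrices, one of size $(Ar)_{ij}$ for each pair $i,j$. Each $\phi$ defines an exact functor $\Phi_\phi(f)=\sr f\circ\phi_V$ on representations of either orientation, and $\Phi_\phi S(i)=\bigoplus_jS(j)^{\oplus r_{ji}}$. Adjunction gives a linear bijection $\phi\mapsto\phi^\flat$ from $E$ to the transformations $\sr\sA\to\sA\sr$, such that
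\[
\Phi_\phi(f)^\flat=\phi^\flat_W\circ\sr(f^\flat).
\]
For invertible $\phi$, define $\phi'\in E$ by $(\phi')^\flat=\phi^{-1}$. The kernel of $\sr f\circ\phi_V$ is the inclusion $\sr(\ker f)\to\sr\sA V$ followed by $\phi_V^{-1}$. This says that
\[
\sS\,\Phi_\phi\cong\Phi_{\phi'}\,\sS.
\]
The map $\phi\mapsto\phi'$ is inversion followed by a linear bijection, so it is birational. As $K$ is infinite, there are $\phi_0,\ldots,\phi_{h-1}$ with $\phi_{k+1}=\phi_k'$. Put $\Phi=\Phi_{\phi_{h-1}}$. Then $\Phi\sS^k\cong\sS^k\Phi_{\phi_{h-1-k}}$ for $0\leq k<h$, and \eqref{eq:refl} gives $\Phi X_k(i)\cong rX_k(i)$. Shifting gives the same for all $k$.

Now let $r\neq0$, and let $X\xrightarrow{f}Y\to Z\to\Sigma X$ be a triangle with $X,Y$ indecomposable and $\Phi f=0$. Then $\Phi Y\neq0$ is a summand of $\Phi Z$, so $Z$ has an indecomposable summand $Z'$ in the column of $Y$. A column is the image of a set of simple modules under an autoequivalence, so the component $Y\to Z'$ is invertible or zero. If it is invertible, then $f=0$. If it is zero, then the projection $Z\to Z'$ factors through the indecomposable $\Sigma X$. So $Z\to\Sigma X$ is a split epimorphism, and again $f=0$.
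\end{proof}

\subsection{Generators}

We work in any one of $\modc KQ$, $\D$ and $\C$. In $\C$, Corollary~\ref{cor:rows} identifies $X_{k+h+2}(i)$ with $X_k(i^*)$, so the columns are indexed by $\Z/(h+2)$.

\begin{defn}\label{def:gen}
An object $N$ is \emph{generated} by $M$ if $rM\cong r'M\oplus N$ for some $r,r'\in R_+$. A \emph{basic generating set} is a set $\Gamma$ of pairwise non-isomorphic indecomposables such that every indecomposable is generated by a member of $\Gamma$. We write $X_k(i)<X_k(j)$ if $\kappa_i<\kappa_j$, and do not compare different columns. The set $\Gamma$ is \emph{$G$-minimal} if every basic generating set $\Gamma'$ admits an injection $\theta\colon\Gamma\to\Gamma'$ such that, for each $M$, either $\theta(M)$ is a $G$-translate of $M$ or $M<\theta(M)$.
\end{defn}

We single out one $G$-orbit of vertices of each colour. We call these vertices, and the objects in their rows, \emph{distinguished}.
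\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
$A_{2n-1}$ & $\{0,2n-2\}$ and $\{1,2n-3\}$\\
$D_4$ & $\{0,2^+,2^-\}$ and $\{1\}$\\
$D_{n+1}$ ($n\geq4$) & $\{(n-1)^+,(n-1)^-\}$, and $\{0\}$ for even $n$ or $\{1\}$ for odd $n$\\
$E_6$ & $\{0,0^-\}$ and $\{1,1^-\}$\\
$E_7$ & $\{0\}$ and $\{v\}$\\
$E_8$ & $\{0\}$ and $\{1\}$
\end{tabular}
\end{center}
The orbits are stable under $*$, so it does not matter whether rows are named after their injectives or, as in \cite{DT2}, after their projectives.

\begin{thm}[{\cite[Theorem 4.7, Corollary 4.8]{DT2}}]\label{thm:gen}
The $G$-minimal basic generating sets are exactly the sets consisting of one distinguished object from each column. In $\modc KQ$, the members of such a set are in bijection with the positive roots of $I_2(2n)$. In $\modc KQ$ and $\D$, the $\tau$-closed ones are the unions of two distinguished rows of different colours.
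\end{thm}

\begin{proof}
By \eqref{eq:action}, $X_k(i)$ generates $X_l(j)$ if and only if they share a column and, taking $l=k$, we have $e_j\in Re_i$.

\emph{A distinguished object generates its column.} Let $i$ be distinguished. The lattice $Re_i$ contains the basis vectors of the orbit of $i$. Off the diagonal, $A^2$ has entry $1$ for vertices at distance two and $0$ otherwise. So if $Re_i$ contains $e_a$, and contains $e_b$ for all but one $b$ at distance two from $a$, then it contains the last such $e_b$ too. This rule reaches every vertex of the colour of $i$, except for the sources of $E_7$ and the sinks of $E_8$. There it stops at a vertex $a$ and misses two vertices $b,b'$, where $(a,b,b')=(2,\tilde1,\tilde2)$ or $(3,v,\phi_1)$ respectively. Then $A^2e_a$ supplies $e_b+e_{b'}$, and $A^2(e_b+e_{b'})=2e_a+2e_b+3e_{b'}$ supplies $e_{b'}$.

\emph{In each column, a basic generating set $\Gamma'$ contains a distinguished object or an object larger than the distinguished ones.} Certainly $\Gamma'$ meets each column. First consider the orbit $\{(n-1)^\pm\}$ of $D_{n+1}$ and the orbit $\{1,1^-\}$ of $E_6$. Every other vertex $j$ of the same colour is fixed by $g$, so $Re_j$ consists of $g$-invariant vectors. Hence $\Gamma'$ must contain a distinguished object. Each remaining orbit consists of exactly the vertices of least weight in its colour. Indeed, in types $A$ and $D$ the weights along the path are $\lambda u_i(c)$, in type $E_6$ we have $\kappa_2>\kappa_0$, and the weights of $E_7$ and $E_8$, listed as in Section~\ref{sec:prelim} and rounded, are
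\[
(1,\,1.97,\,2.88,\,3.70,\,2.53,\,1.29;\ 1.88),\qquad(1,\,1.99,\,2.96,\,3.89,\,4.78,\,3.22,\,1.62;\ 2.40).
\]

These two statements show that the sets in the theorem are $G$-minimal generating sets. Conversely, a $G$-minimal set injects into one of them column by column. So it has one object in each column, and that object is distinguished or smaller than a distinguished one. The second statement excludes the latter. Finally, the columns of $\modc KQ$ correspond to the positive roots by Corollary~\ref{cor:rows}, and $\tau$-closure means that the same row is chosen in columns $k$ and $k+2$.
\end{proof}

\begin{rem}\label{rem:scope}
(i) The definition of $G$-minimality in \cite[Definition 4.6]{DT2} asks for $M\leq\theta(M)$ whenever $\Gamma'$ is not obtained by translating the members of $\Gamma$. Translates have to be allowed as in Definition~\ref{def:gen}, since $\Gamma'$ may be obtained by translating one member and adding a redundant object in another column. For trivial $G$ the definitions agree.

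(ii) We verify the semiring relations as isomorphisms of objects, and on $\C$ we define the action on objects only. We make no claim about natural isomorphisms between composites of the functors $\Phi$. The statements of the theorems of \cite{DT2} proved here do not involve such data.
\end{rem}

\section{Cluster-$R_+$-tilting objects}\label{sec:tilt}

Fix a $G$-minimal basic generating set $\Gamma$ of $\C$. It has one object in each column, and that object generates the column. We do not need $\Gamma$ to be $\tau$-closed.

\begin{defn}
Let $T$ be a direct sum of objects of $\Gamma$. It is \emph{$R_+$-rigid} if $\Ext^1_\C$ vanishes between any two objects generated by $T$. It is \emph{$R_+$-tilting} if, in addition, every $X\in\Gamma$ for which $T\oplus X$ is $R_+$-rigid is a summand of $T$. We write $\widehat T$ for the object obtained by replacing each indecomposable summand of $T$ by the sum of its column.
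\end{defn}

As in \cite{BMRRT}, a \emph{tilting} object of $\C$ is a maximal rigid object.

\begin{thm}[{\cite[Theorem 5.2]{DT2}}]\label{thm:tilt}
For a direct sum $T$ of objects of $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $T$ is basic and $R_+$-tilting;
\item $T$ has two indecomposable summands, and they lie in adjacent columns;
\item $\widehat T$ is a basic tilting object.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:ext}
Each column of $\C$ is rigid, and
\[
\dim\Ext^1_\C(X_k(i),X_{k+d}(j))=u_{d-2}(A)_{ij}\qquad(1\leq d\leq h+1).
\]
An indecomposable has no extensions with any object of column $k$ if and only if it lies in column $k-1$, $k$ or $k+1$.
\end{lem}

\begin{proof}
Applying a power of $\tau$, we may assume that $k\in\{-2,-1\}$, so that $X_k(i)=\Sigma P(i)$. Columns $-2$ and $-1$ together are rigid by \ref{F3}. This agrees with the formula, since $u_{-1}(A)=u_{h-1}(A)=0$. In the other cases $X_{k+d}(j)$ is a module, and the required dimension is its dimension at $i$, which is given by Proposition~\ref{prop:cheb}. The last claim follows because $\sum_i\kappa_iu_{d-2}(A)_{ij}=u_{d-2}(c)\kappa_j$ is positive for $2\leq d\leq h$.
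\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tilt}]
The indecomposable summands of the objects generated by $T$ are exactly those of $\widehat T$. So $T$ is $R_+$-rigid if and only if $\widehat T$ is rigid. Also, $T$ is basic if and only if $\widehat T$ is. By Lemma~\ref{lem:ext}, an indecomposable can be added to a rigid $\widehat T$, keeping it rigid, exactly when its whole column can. Hence (a) and (c) both say that the columns of the summands of $T$ are distinct and form a maximal set of pairwise adjacent vertices in a cycle of length $h+2$. As $h+2>3$, these sets are the edges of the cycle.
\end{proof}

\begin{cor}\label{cor:mut}
Every $X\in\Gamma$ has exactly two complements in $\Gamma$ to a basic $R_+$-tilting object $T$. For one of them $\End_\C(\widehat T)\cong KQ$, and for the other $\End_\C(\widehat T)\cong KQ^\op$. Changing the complement thus mutates the folded quiver.
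\end{cor}

\begin{proof}
If $X$ lies in column $k$, then its complements lie in columns $k\pm1$. By \ref{F3}, $\dim\Hom_\C(Y,Z)=\dim\Ext^1_\C(Z,\tau Y)$. So Lemma~\ref{lem:ext} gives
\[
\dim\Hom_\C(X_l(i),X_m(j))=u_{l-m}(A)_{ij}\qquad(|l-m|\leq1).
\]
Apart from identities, the summands of two adjacent columns therefore have one map for each edge of $Q$, up to scalars, and it runs from the higher column to the lower. Replacing column $k+1$ by column $k-1$ reverses all these maps.
\end{proof}

The proofs in Section~\ref{sec:proj} and of Proposition~\ref{prop:functor} apply to either orientation, so $R_+$ acts on the modules over both algebras.

\section{The $c$- and $g$-vectors}\label{sec:trop}

Put $P=\operatorname{diag}(\varsigma_0,\varsigma_1)$. Following \cite[\S6]{DT2}, we compare four exchange matrices:
\[
\bar B=\begin{pmatrix}0&A\\-A&0\end{pmatrix},\qquad B^Q=\res\bar B,\qquad\vec B=\begin{pmatrix}0&c\\-c&0\end{pmatrix},\qquad B^I=P^{-1}\vec BP.
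\]
The matrix $\bar B$ is indexed by $\{0,1\}\times Q_0$ and belongs to $Q\sqcup Q^\op$. The operation $\res$ keeps the rows and columns $(F(i),i)$, which form the component $Q$. The matrices $\vec B$ and $B^I$ are the rescaled and standard exchange matrices of type $I_2(2n)$.

In each case the indices form two blocks, labelled $0$ and $1$, and we mutate a whole block at a time. Seeds are then indexed by $t\in\Z$, where the step from $t$ to $t+1$ mutates the block $t \bmod 2$. Each step negates the exchange matrix, so this block always consists of the current sources. We start with $C_0=1$. Mutation at $k$ negates column $k$ of the $C$-matrix and adds $\sgn(c_{ik})[c_{ik}b_{kj}]_+$ to each other entry $c_{ij}$, where $[a]_+=\max(a,0)$. The $G$-matrices are $G_t=(C_t^T)^{-1}$.

For a $Q_0\times Q_0$ matrix $Y$, let $\mathbf d(Y)$ be the $2\times2$ matrix obtained by applying $d_F$ to the columns $0$ and $1$ of $Y$. Put $\mathbf d^T(Y)=\mathbf d(Y^T)^T$. For a matrix $Y$ indexed by $\{0,1\}\times Q_0$, put $\bar{\mathbf d}(Y)_{ab}=\lambda^{-1}\sum_i\kappa_iY_{(a,i),(b,0)}$.

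\begin{thm}[{\cite[Theorem 6.15, Corollary 6.12]{DT2}}]\label{thm:trop}
For every $t\in\Z$:
\begin{enumerate}
\item $\res\bar C_t=C^Q_t$ and $\res\bar G_t=G^Q_t$;
\item $P^{-1}\vec C_tP=C^I_t$ and $P\vec G_tP^{-1}=G^I_t$;
\item $\bar{\mathbf d}(\bar C_t)=\vec C_t$ and $\bar{\mathbf d}(\bar G_t)=\vec G_t$;
\item $\mathbf d(C^Q_t)=C^I_t$ and $\mathbf d^T(G^Q_t)=G^I_t$;
\item the columns of $C^I_t$ are roots and those of $\vec C_t$ are rescaled roots, written in the respective bases of simple roots. In particular, they are sign-coherent.
\end{enumerate}
\end{thm}

Since (a)--(d) hold at every seed, these maps commute with mutation and with the passage from $C$- to $G$-matrices. This is the commutative tesseract of \cite{DT2}.

Define column vectors $p_s\in\Z[x]^2$ by
\[
p_{s+m(h+2)}=u_{h-2}^{|m|}\begin{pmatrix}u_s\\u_{s-1}\end{pmatrix}\qquad(-1\leq s\leq h,\ m\in\Z).
\]
Let $\sC_t$ be the $2\times2$ matrix with $p_t$ in column $t\bmod2$ and $-p_{t-1}$ in the other column. Let $\sG_t$ be $(-1)^t$ times its matrix of cofactors. In both matrices, the $(a,b)$ entry is an even or odd polynomial according to the parity of $a+b$.

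\begin{lem}\label{lem:poly}
We have $\bar C_t=\sC_t(A)$, $\bar G_t=\sG_t(A)$, $\vec C_t=\sC_t(c)$ and $\vec G_t=\sG_t(c)$.
\end{lem}

\begin{proof}
Let $x$ stand for $A$ or for the $1\times1$ matrix $c$. In either case $u_0,\ldots,u_{h-2}$ are non-negative, $u_{h-1}=0$, and $w=u_{h-2}$ is a permutation matrix with $w^2=1$. For $A$ this is Proposition~\ref{prop:cheb}.

Let $y_t$ be the block column $t\bmod2$ of the $C$-matrix at $t$. The other block column is $-y_{t-1}$, and the mutation rule at the sources reads
\[
y_{t+1}+y_{t-1}=[y_t]_+\,x,\qquad y_{-1}=(0,-1)^T,\quad y_0=(1,0)^T.
\]
While $y_t\geq0$, this is the Chebyshev recurrence. So $y_t=(u_t,u_{t-1})^T$ for $-1\leq t\leq h$, ending with $y_{h-1}=(0,w)^T$ and $y_h=(-w,0)^T$. The next two terms are $y_{h+1}=wy_{-1}$ and $y_{h+2}=wy_0$. Permuting rows commutes with the recurrence, so $y_{t+h+2}=wy_t$ for all $t$. Thus $y_t=p_t$.

Each $y_t$ is non-negative or non-positive. So each step negates one block column and adds $x$ or $0$ times that column to the other. The $2\times2$ determinant, formed with the commuting blocks, is therefore $(-1)^t$. As the blocks are also symmetric, the cofactor formula gives the $G$-matrices.
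\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trop}]
Part (a) holds because mutations in different components do not interact. Part (b) holds because conjugation by a positive diagonal matrix commutes with the mutation rule, as observed in \cite{Re}.

By \eqref{eq:eig}, $\kappa^Tf(A)e_j=f(c)\kappa_j$ for every polynomial $f$. Hence $\bar{\mathbf d}(\sY(A))=\sY(c)$ for every $2\times2$ polynomial matrix $\sY$, which gives (c). Suppose that $\sY_{ab}$ has the parity of $a+b$. For the vertices $b\in\{0,1\}$, the part of colour $a$ in column $b$ of $\res\sY(A)$ is then $\sY_{ab}(A)e_b$. Since $\kappa_b=\varsigma_b$, we get
\[
\mathbf d(\res\sY(A))=P^{-1}\sY(c)P.
\]
Taking $\sY=\sC_t$ and $\sY=\sG_t^T$ gives (d).

Finally, column $b$ of $\vec C_t$ is $\pm(u_s(c),u_{s-1}(c))^T$ for some $s\equiv b\pmod2$, and $u_s(c)-\zeta^{-1}u_{s-1}(c)=\zeta^s$. So this column represents $\pm\lambda\zeta^s$. By (b), column $b$ of $C^I_t$ represents $\pm\gamma_s$.
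\end{proof}

Let $X=X_k(i)\in\C$ with $\varepsilon_i=1$ and $-2\leq k\leq h-1$. Its \emph{folded $g$-vector} is the coordinate vector of $\delta(X)=\gamma_k$ in the basis $\delta(P(1))=\gamma_{h-1}$, $\delta(P(0))=\gamma_{h-2}$. Since $\delta(rY)=\sigma(r)\delta(Y)$, this is the vector read off from a projective presentation of $X$ in \cite[Definition 6.16]{DT2}.

\begin{cor}\label{cor:g}
The columns of $G^I_t$ are the folded $g$-vectors belonging to the columns $h-1-t$ and $h-2-t$ of $\C$, with the odd one first. So the $G$-matrices correspond to the basic $R_+$-tilting objects, and mutation corresponds to changing a complement.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:poly}, for $s\in\{t,t+1\}$ the column $s\bmod2$ of $\vec G_t$ depends only on $s$ modulo $h+2$. For $0\leq s\leq h+1$ it equals $(-u_{s-2}(c),u_{s-1}(c))^T$. Passing to $G^I_t$ multiplies entry $a$ by $\varsigma_a/\varsigma_s$. With $k=h-1-s$ we have $\varsigma_k\varsigma_s=\varsigma_0\varsigma_1$, so the resulting column represents
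\[
\varsigma_k\zeta^{h-1}\big({-u_{s-2}(c)}+\zeta^{-1}u_{s-1}(c)\big)=\varsigma_k\zeta^{h-1-s}=\gamma_k.\qedhere
\]
\end{proof}

\appendix
\section{A worked example}\label{sec:ex}

Take $Q$ of type $D_5$, so that $h=8$, $\lambda=2$ and $c^2=2+\sqrt2$. The vectors $u_k(A)e_0$ for $k=0,\ldots,7$ are
\[
e_0,\quad e_1,\quad e_2,\quad e_{3^+}+e_{3^-},\quad e_2,\quad e_1,\quad e_0,\quad0.
\]
So the modules $X_0(0),X_2(0),X_4(0),X_6(0)$ have dimension vectors $e_0$, $e_1+e_2$, $e_2+e_{3^+}+e_{3^-}$ and $e_0+e_1$. They project to the short positive roots $2,2\zeta^2,2\zeta^4,2\zeta^6$.

The matrix $r=A^2-1$ acts by $rX_k(0)=X_k(2)$ and $rX_k(3^+)=X_k(1)\oplus X_k(3^-)$. Together with $g$, this shows that rows $0$ and $3^+$ generate. The cluster category has ten columns and ten basic $R_+$-tilting objects. The initial one occupies columns $7$ and $6$. Exchanging column $7$ for column $5$ replaces the $g$-vector $(1,0)$ by $(-1,2+\sqrt2)$, in agreement with \cite[Appendix A]{DT2}.

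\end{document}
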